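\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Thin tubes and Steklov eigenvalues: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_\eps$ be the complement of the tube of radius $\eps$ around a closed submanifold of a closed Riemannian manifold. A theorem of Brisson arranges the Steklov eigenvalues of $\Omega_\eps$ into clusters whose rates of divergence, as $\eps\to0$, are determined by the codimension. We give a short proof, based on one trace inequality and Green's formula. It uses no change of metric, no Dirichlet--Neumann bracketing and no Bessel functions, and it treats all clusters and all codimensions together. The submanifold may be disconnected and its normal bundle may be nontrivial.
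\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth compact connected Riemannian manifold $\Omega$ with nonempty boundary, and write $\Delta=\operatorname{div}\nabla$ for its Laplacian and $\nu$ for the outward unit normal. The Steklov problem is
\[
\begin{cases}
\Delta f=0&\text{ in }\Omega,\\
\partial_\nu f=\sigma f&\text{ on }\partial\Omega.
\end{cases}
\]
We list its eigenvalues, with multiplicity, as
\[0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots\nearrow+\infty.\]
Only the basic facts about this problem will be needed; see the survey~\cite{CGGS}. There are corresponding eigenfunctions $f_i\in C^\infty(\Omega)$, with $f_0$ constant, whose boundary values form an orthonormal basis of $L^2(\partial\Omega)$. They satisfy $\int_\Omega\langle\nabla f_i,\nabla f_k\rangle=\sigma_i\delta_{ik}$. Moreover,
\begin{equation}\label{eq:rayleigh}
\sigma_1(\Omega)\int_{\partial\Omega}v^2\leq\int_\Omega|\nabla v|^2
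\qquad\text{for all }v\in C^\infty(\Omega)\text{ with }\int_{\partial\Omega}v=0.
\end{equation}
Brisson~\cite{Brisson} produced manifolds with large Steklov eigenvalues by cutting a thin tube out of a closed manifold. The purpose of this paper is to give a simpler proof of her main theorem.

\subsection{Excision of a tube from a closed manifold}
Throughout, $M$ is a smooth closed connected Riemannian manifold of dimension $m\geq3$, and $N\subset M$ is a smooth closed embedded submanifold of dimension $0<n\leq m-2$. For small $\eps>0$, set
\[\Omega_\eps:=\{x\in M\,:\,\dist(x,N)\geq\eps\},\qquad\Sigma_\eps:=\partial\Omega_\eps.\]
Let $d:=m-n-1\geq1$, and let $m_j$ be the dimension of the space of spherical harmonics of degree $j$ on $\s^d$. For $\ell\geq0$, define $j(\ell)$ to be the integer $j\geq0$ such that
\[m_0+\cdots+m_{j-1}\leq\ell<m_0+\cdots+m_j.\]
Thus $j(0)=0$, and $1\leq j(\ell)\leq\ell$ when $\ell\geq1$.

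\begin{theorem}[{Brisson \cite[Theorem 1.1]{Brisson}}]\label{thm:main}
The Steklov spectrum of $\Omega_\eps$ can be written as a multiset $\{\sigma_{k,\ell}(\eps)\,:\,k,\ell\geq0\}$, with $\sigma_{0,0}(\eps)=0$, in such a way that for every $(k,\ell)\neq(0,0)$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\eps\,\sigma_{k,\ell}(\eps)=m-n-2+j(\ell).
\end{equation}
If $n=m-2$, one has in addition, for every $k\geq1$,
\begin{equation}\label{eq:log}
\lim_{\eps\to0}\eps|\log\eps|\,\sigma_{k,0}(\eps)=1.
\end{equation}
\end{theorem}

The labelling constructed below satisfies $\sigma_{k,0}(\eps)=\sigma_k(\Omega_\eps)$ for each fixed $k$ and all small $\eps$. We therefore also recover Brisson's asymptotics for the ordered eigenvalues.

\begin{corollary}\label{cor:ordered}
For every $k\geq1$, as $\eps\to0$,
\[
\sigma_k(\Omega_\eps)\sim\frac{m-n-2}{\eps}\quad\text{if }n<m-2,
\qquad\qquad
\sigma_k(\Omega_\eps)\sim\frac1{\eps|\log\eps|}\quad\text{if }n=m-2.
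\]
\end{corollary}

\begin{remark}
In~\cite{Brisson} the submanifold $N$ is connected. The case of $b\geq2$ components, of possibly different dimensions, is studied in~\cite{Brisson2}. There, bracketing gives the asymptotics of $\sigma_k$ for $k\geq b$, and a separate argument gives a lower bound of order $\eps^{-1/(m+1)}$ for $\sigma_1$. Our proof never uses the connectedness of $N$. Hence, when all components have the same dimension $n>0$, Corollary~\ref{cor:ordered} also gives the exact rate for $\sigma_1,\ldots,\sigma_{b-1}$.
\end{remark}

\subsection{Application to the normalized spectral gap}
The isoperimetric consequence drawn in~\cite{Brisson} follows in the same way as it does there.

\begin{corollary}
As $\eps\to0$, one has $\sigma_1(\Omega_\eps)|\partial\Omega_\eps|^{1/(m-1)}\to+\infty$.
\end{corollary}

\begin{proof}
The area of $\partial\Omega_\eps$ is comparable to $\eps^{m-n-1}$. By Corollary~\ref{cor:ordered}, for small $\eps$ the product is at least a positive constant times $\eps^{-n/(m-1)}/|\log\eps|$.
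\end{proof}

\subsection{Discussion and earlier work}
The argument of~\cite{Brisson}, used again in~\cite{Brisson2}, replaces the metric near $N$ by a quasi-isometric product metric and brackets the spectrum between those of two mixed problems. Each mixed problem is then solved, case by case, with modified Bessel functions. The product model requires a trivial normal bundle. Also, bracketing compares eigenvalues according to their rank, so it does not by itself keep track of the double index.

We solve no model problem on the tube, and work directly with the metric of $M$. For $j\geq0$ and $0<r<1$, put $\alpha_j:=m-n-2+j=d-1+j$ and
\begin{equation}\label{eq:profiles}
R_j(r):=\begin{cases}r^{-\alpha_j}&\text{if }\alpha_j>0,\\ -\log r&\text{if }\alpha_j=0,\end{cases}
\qquad\qquad
s_j(r):=-\frac{R_j'(r)}{R_j(r)}=\begin{cases}\alpha_j/r&\text{if }\alpha_j>0,\\ 1/(r|\log r|)&\text{if }\alpha_j=0.\end{cases}
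\end{equation}
The numbers $s_j(\eps)$ are precisely the rates in Theorem~\ref{thm:main}. A function which is a multiple of $R_j$ along each geodesic normal to $N$ satisfies $\partial_\nu u=s_j(\eps)u$ \emph{exactly}, on all the boundaries $\Sigma_\eps$ at once. If its angular part is a spherical harmonic of degree $j$, it is also harmonic to leading order, however it varies along $N$. This gives an infinite-dimensional space of approximate eigenfunctions which do not depend on $\eps$. A single trace inequality controls their error and also gives the sharp lower bound for $\sigma_1$.

The ingredients are classical. Locating eigenvalues by approximate eigenfunctions is a standard method for singular perturbations, associated with Vishik and Lyusternik~\cite{VL}. The profiles $R_j$ are those of the Steklov problem outside a Euclidean ball; see for instance~\cite[Section 2]{Xiong}. The trace inequality comes from the usual Cauchy--Schwarz estimate along normal geodesics. Its constant is essentially the resistance of the boundary collar, which Chakradhar, Colbois and Hassannezhad~\cite{CCH} use to bound Steklov eigenvalues from below in terms of Neumann eigenvalues. We need the asymptotically sharp constant, and get it by comparison with one fixed domain $\Omega_\delta$. Finally, the logarithmic rate was found before~\cite{Brisson} by Chiad\`o Piat and Nazarov~\cite{CPN}, together with finer expansions, for a thin toroidal hole in a domain of $\R^3$. No result of the papers mentioned in this subsection is used in the proof.

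\subsection{Plan of the paper}
Section~\ref{section:trace} sets up coordinates around $N$ and proves the trace inequality. In Section~\ref{section:approx} we construct the approximate eigenfunctions and show that the number of eigenvalues near each $s_j(\eps)$ tends to infinity. Theorem~\ref{thm:main} is deduced in Section~\ref{section:main}.

\section{Trace inequality}\label{section:trace}

We first recall the standard description of a tube~\cite{Gray}. Let $S$ be the unit normal bundle of $N$. It carries a measure $d\xi$ which is locally the product of the volume of $N$ and the round measure of $\s^d$. Fix once and for all a number $\delta\in(0,1)$ smaller than the normal injectivity radius of $N$. The map $(r,\xi)\mapsto\exp(r\xi)$ identifies $(0,\delta]\times S$ with $\{0<\dist(\cdot,N)\leq\delta\}$. Here $r$ is the distance to $N$, and by the Gauss lemma $\partial_r$ is a unit vector orthogonal to $\Sigma_r$. In particular, $\partial_\nu=-\partial_r$ on $\partial\Omega_t$ for $0<t\leq\delta$. Each $\Omega_t$ is connected, because it is a retract of $M\setminus N$ and $N$ has codimension at least $2$.

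A chart $y$ of $N$ and a local orthonormal frame of the normal bundle give Fermi coordinates $(y,z)\in\R^n\times\R^{d+1}$, in which $r=|z|$. We cover the tube by finitely many such charts, each relatively compact in a larger one. At $z=0$ the metric is the orthogonal sum of the metric of $N$ and the Euclidean metric in $z$. Hence the volume element of $M$ is $J\,dr\,d\xi$ and the area element of $\Sigma_r$ is $J\,d\xi$, where $J$ is smooth and positive on $(0,\delta]\times S$ and
\begin{equation}\label{eq:J}
J(r,\xi)=r^d\,(1+O(r))\qquad\text{uniformly in }\xi.
\end{equation}

We will twice use the following consequence of the divergence of $\int_0^\delta r^{-p}\,dr$ for $p\geq1$. If $h$ is continuous on $(0,\delta]$ and tends to $0$ at $0$, then
\begin{equation}\label{eq:average}
\int_t^\delta h(r)\,r^{-p}\,dr=o\bigg(\int_t^\delta r^{-p}\,dr\bigg)\qquad\text{as }t\to0.
\end{equation}

\begin{proposition}\label{prop:trace}
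There is a continuous function $\rho:(0,\delta]\to(0,\infty)$, with $\rho(t)\sim1/s_0(t)$ as $t\to0$, such that
\[\int_{\Sigma_t}v^2\leq\rho(t)\int_{\Omega_t}|\nabla v|^2\]
for all $t\in(0,\delta]$ and all $v\in C^\infty(\Omega_t)$ with $\int_{\Sigma_\delta}v=0$. In particular, $\rho(t)\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
Let $G(t):=\max_{\xi\in S}\int_t^\delta J(r,\xi)^{-1}\,dr$. The Cauchy--Schwarz inequality along a normal geodesic gives
\[|v(t,\xi)|\leq|v(\delta,\xi)|+\sqrt{G(t)}\,\bigg(\int_t^\delta(\partial_rv)^2J\,dr\bigg)^{1/2}.\]
By~\eqref{eq:rayleigh} on the fixed domain $\Omega_\delta$, we have $\|v(\delta,\cdot)\|_{L^2(S)}\leq C_0\|\nabla v\|_{L^2(\Omega_\delta)}$, with $C_0$ independent of $t$ and $v$. Taking norms in $L^2(S)$, we obtain
\[\|v(t,\cdot)\|_{L^2(S)}\leq\big(C_0+\sqrt{G(t)}\big)\|\nabla v\|_{L^2(\Omega_t)}.\]
So the inequality holds with $\rho(t):=\big(C_0+\sqrt{G(t)}\big)^2\max_\xi J(t,\xi)$. By~\eqref{eq:J} and~\eqref{eq:average}, $G(t)\sim\int_t^\delta r^{-d}\,dr$, which tends to infinity. Therefore $\rho(t)\sim t^d\int_t^\delta r^{-d}\,dr$. This is asymptotic to $t/(d-1)$ if $d\geq2$ and to $t|\log t|$ if $d=1$, that is, to $1/s_0(t)$.
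\end{proof}

\section{Approximate Steklov eigenfunctions}\label{section:approx}

In this section the integer $j\geq0$ is fixed.

\subsection{Separated functions on the tube}
Choose a smooth function $\chi$ on $[0,\delta]$ which equals $1$ on $[0,\delta/2]$ and vanishes near $\delta$.

\begin{definition}
Let $E_j$ be the space of functions $\psi\in C^\infty(S)$ whose restriction to each fibre of $S\to N$ is a spherical harmonic of degree $j$. For $\psi\in E_j$, define $u_\psi\in C^\infty(M\setminus N)$ by
\[u_\psi(r,\xi):=\chi(r)R_j(r)\psi(\xi)\quad\text{for }r\leq\delta,\qquad u_\psi:=0\quad\text{on }\Omega_\delta.\]
\end{definition}

Over a chart of $N$, the elements of $E_j$ are the sums $\sum_a\varphi_a(y)Y_a(z/|z|)$, where $(Y_a)$ is a basis of the spherical harmonics of degree $j$ and the $\varphi_a$ are smooth. Any $\varphi_a$ with compact support in the chart may be used. Since $n>0$, the space $E_j$ is infinite-dimensional.

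\begin{lemma}\label{lemma:approx}
Let $V\subset E_j$ be a finite-dimensional subspace. There are constants $c,C>0$ such that, for every $\psi\in V$ with $\|\psi\|_{L^2(S)}=1$, the function $u=u_\psi$ satisfies
\begin{align}
\partial_\nu u&=s_j(\eps)\,u\quad\text{on }\Sigma_\eps&&\text{for }0<\eps<\delta/2,\label{eq:bc}\\
s_j(\eps)\int_{\Sigma_\eps}u^2&\geq c\int_\eps^\delta r^{-d-2j}\,dr&&\text{for }0<\eps<\delta/2,\label{eq:size}\\
\int_{\Sigma_r}(\Delta u)^2&\leq C\,r^{-d-2j}&&\text{for }0<r\leq\delta.\label{eq:error}
\end{align}
\end{lemma}

\begin{proof}
Since $\partial_\nu=-\partial_r$, identity~\eqref{eq:bc} is the definition~\eqref{eq:profiles} of $s_j$.

By~\eqref{eq:J}, the left-hand side of~\eqref{eq:size} is at least $c\,\eps^ds_j(\eps)R_j(\eps)^2$. If $\alpha_j>0$, this equals $c\,\alpha_j\eps^{1-d-2j}$, and $d+2j\geq2$. If $\alpha_j=0$, it equals $c\,|\log\eps|$, and $d+2j=1$. In both cases~\eqref{eq:size} follows.

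For~\eqref{eq:error}, it is enough to consider the elements of an orthonormal basis of $V$, and to take $r<\delta/2$. In a Fermi chart we then have
\[u=\sum_a\varphi_a(y)w_a(z),\qquad w_a(z):=R_j(|z|)\,Y_a(z/|z|).\]
Each $w_a$ is annihilated by the Euclidean Laplacian $\Delta_z$ on $\R^{d+1}\setminus\{0\}$: it is either $|z|^{1-d-j}Y_a$ or, when $d=1$ and $j=0$, a multiple of $\log|z|$. In both cases,
\[|w_a|+|\partial_zw_a|=O(r^{-d-j}),\qquad|\partial_z^2w_a|=O(r^{-d-j-1}).\]
Because of the form of the metric at $z=0$, the terms of the operator $\Delta-\Delta_z$ with two $z$-derivatives have coefficients $O(r)$. All its other terms have bounded coefficients and at most one $z$-derivative. Thus
\[\Delta u=(\Delta-\Delta_z)u=O(r^{-d-j}).\]
As $|\Sigma_r|=O(r^d)$, this proves~\eqref{eq:error}.
\end{proof}

\subsection{Clusters of eigenvalues}
For $\tau>0$, consider the set of indices
\[W_j(\eps,\tau):=\bigg\{i\geq1\,:\,\bigg|\frac{\sigma_i(\Omega_\eps)}{s_j(\eps)}-1\bigg|<\tau\bigg\}.\]

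\begin{proposition}\label{prop:cluster}
For every $j\geq0$ and $\tau>0$, the cardinality of $W_j(\eps,\tau)$ tends to infinity as $\eps\to0$.
\end{proposition}

\begin{proof}
Fix a finite-dimensional subspace $V\subset E_j$. For $\eps<\delta/2$, write $s=s_j(\eps)$ and $\sigma_i=\sigma_i(\Omega_\eps)$, and let $f_i$ be the eigenfunctions of $\Omega_\eps$, orthonormal on $\Sigma_\eps$. For $\psi\in V$ with $\|\psi\|_{L^2(S)}=1$, put $u=u_\psi$ and $a_i=\int_{\Sigma_\eps}uf_i$. We claim that there is a function $\eta(\eps)\to0$, independent of $\psi$, such that
\begin{equation}\label{eq:concentration}
\sum_{i\geq1}\frac{(s-\sigma_i)^2}{s\,\sigma_i}\,a_i^2\leq\eta(\eps)\sum_{i\geq1}a_i^2\qquad\text{whenever }a_0=0.
\end{equation}

By Green's formula and~\eqref{eq:bc},
\[\int_{\Omega_\eps}f_i\,\Delta u=\int_{\Sigma_\eps}(f_i\,\partial_\nu u-u\,\partial_\nu f_i)=(s-\sigma_i)\,a_i.\]
In particular, $a_0=0$ gives $\int_{\Omega_\eps}\Delta u=0$. For an integer $p\geq1$, set
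\[A:=\sum_{i=1}^p\frac{(s-\sigma_i)^2}{\sigma_i}\,a_i^2,\qquad v:=\kappa+\sum_{i=1}^p\frac{s-\sigma_i}{\sigma_i}\,a_if_i,\]
where the constant $\kappa$ is chosen so that $\int_{\Sigma_\delta}v=0$. Then $\int_{\Omega_\eps}|\nabla v|^2=A$ and $\int_{\Omega_\eps}v\,\Delta u=A$. Proposition~\ref{prop:trace} shows that $\int_{\Sigma_r}v^2\leq\rho(r)A$ for every $r\in[\eps,\delta]$. Since $u$ vanishes on $\Omega_\delta$ and $\delta<1$, the Cauchy--Schwarz inequality and~\eqref{eq:error} give
\[A^2\leq\bigg(\int_\eps^\delta\|v\|_{L^2(\Sigma_r)}\|\Delta u\|_{L^2(\Sigma_r)}\,dr\bigg)^2\leq CA\int_\eps^\delta\rho(r)\,r^{-d-2j}\,dr.\]
Hence $A\leq C\int_\eps^\delta\rho(r)\,r^{-d-2j}\,dr$ for all $p$. On the other hand, $s\sum_{i\geq1}a_i^2\geq c\int_\eps^\delta r^{-d-2j}\,dr$ by Parseval's identity and~\eqref{eq:size}. Letting $p\to\infty$, we obtain~\eqref{eq:concentration} with
\[\eta(\eps):=\frac{C\int_\eps^\delta\rho(r)\,r^{-d-2j}\,dr}{c\int_\eps^\delta r^{-d-2j}\,dr},\]
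which tends to $0$ by~\eqref{eq:average}. This proves the claim.

Now suppose that $W_j(\eps,\tau)$ has at most $\dim V-2$ elements. The $a_i$ are linear in $\psi$, so we can choose $\psi\in V$ of norm one such that $a_i=0$ for $i=0$ and for all $i\in W_j(\eps,\tau)$. For every other index, $x=\sigma_i/s$ satisfies $|x-1|\geq\tau$, whence
\[\frac{(s-\sigma_i)^2}{s\,\sigma_i}=\frac{(x-1)^2}{x}\geq\frac{(x-1)^2}{1+|x-1|}\geq\frac{\tau^2}{1+\tau}.\]
Then~\eqref{eq:concentration} forces $\eta(\eps)\geq\tau^2/(1+\tau)$, which is false for small $\eps$. So $W_j(\eps,\tau)$ has at least $\dim V-1$ elements for all small $\eps$, and $\dim V$ can be taken as large as we like.
\end{proof}

\section{Steklov spectrum of the excised manifold}\label{section:main}

It remains to identify the lowest cluster with the bottom of the spectrum and to assign the labels.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ordered}]
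Let $f_1$ be an eigenfunction for $\sigma_1(\Omega_\eps)$, of norm one in $L^2(\Sigma_\eps)$, and let $\kappa$ be its mean on $\Sigma_\delta$. Since $f_1$ has mean zero on $\Sigma_\eps$, Proposition~\ref{prop:trace} gives
\[1\leq\int_{\Sigma_\eps}(f_1-\kappa)^2\leq\rho(\eps)\,\sigma_1(\Omega_\eps).\]
Fix $k\geq1$ and $\tau>0$. For small $\eps$, the set $W_0(\eps,\tau)$ has at least $k$ elements by Proposition~\ref{prop:cluster}. Therefore
\[\frac1{\rho(\eps)}\leq\sigma_k(\Omega_\eps)\leq(1+\tau)\,s_0(\eps).\]
As $1/\rho\sim s_0$ and $\tau$ is arbitrary, $\sigma_k(\Omega_\eps)\sim s_0(\eps)$. This is Corollary~\ref{cor:ordered}.

Next, let $q=q(\eps)$ be the largest integer $1\leq q\leq1/\eps$ such that each of the sets $W_1(\eps,1/q),\ldots,W_q(\eps,1/q)$ has at least $(q+1)^2$ elements. By Proposition~\ref{prop:cluster}, any fixed integer has this property once $\eps$ is small. So $q(\eps)$ is defined for small $\eps$, which are the only values that matter, and $q(\eps)\to\infty$.

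We assign an index $i(k,\ell)$ to each of the $(q+1)^2$ pairs with $0\leq k,\ell\leq q$. First put $i(k,0)=k$. Then take the pairs with $\ell\geq1$ one at a time, and choose for $i(k,\ell)$ an element of $W_{j(\ell)}(\eps,1/q)$ which has not yet been used. This is possible because $1\leq j(\ell)\leq q$ and fewer than $(q+1)^2$ indices have been used. The remaining pairs and the remaining indices both form countably infinite sets, so $i$ extends to a bijection from all pairs $k,\ell\geq0$ onto all indices $i\geq0$. Define
\[\sigma_{k,\ell}(\eps):=\sigma_{i(k,\ell)}(\Omega_\eps).\]
These numbers list the Steklov spectrum with multiplicity, and $\sigma_{0,0}(\eps)=0$.

Fix $(k,\ell)\neq(0,0)$. For small $\eps$ we have $k,\ell\leq q(\eps)$. If $\ell=0$, then $\sigma_{k,0}(\eps)=\sigma_k(\Omega_\eps)\sim s_0(\eps)$. If $\ell\geq1$, then $|\sigma_{k,\ell}(\eps)/s_{j(\ell)}(\eps)-1|<1/q(\eps)\to0$. In all cases,
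\[\sigma_{k,\ell}(\eps)\sim s_{j(\ell)}(\eps).\]
In view of~\eqref{eq:profiles}, this gives both~\eqref{eq:main} and~\eqref{eq:log}.
\end{proof}

\begin{remark}
As in~\cite{Brisson}, the limits are taken with $(k,\ell)$ fixed. They cannot be uniform in $k$, since the spectrum of each $\Omega_\eps$ is discrete, and they do not determine the labelling uniquely. The geometric meaning of the cluster $j$ is expressed by~\eqref{eq:concentration}. Boundary data of mean zero, taken in a fixed finite-dimensional subspace of $E_j$, carry asymptotically all their $L^2$ mass on the eigenfunctions with index in $W_j(\eps,\tau)$.
\end{remark}

We end with an example in which the tube is not a product and one eigenvalue of each higher cluster is explicit.

\begin{example}
Let $M=\C P^2$, with the Fubini--Study metric of diameter $\pi/2$, and let $N$ be the line at infinity. Here $m=4$ and $n=2$, and $\Sigma_\eps$ is diffeomorphic to $\s^3$ rather than to $N\times\s^1$. The affine coordinate $w\in\C^2=M\setminus N$ satisfies $|w|=\cot r$, and $w/|w|$ is constant along the geodesics normal to $N$. Since the metric is K\"ahler, $\operatorname{Re}(w_1^j)$ is harmonic. For $j\geq1$, it is therefore a Steklov eigenfunction of $\Omega_\eps$, with eigenvalue
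\[\frac{j}{\sin\eps\cos\eps}\sim\frac j\eps=s_j(\eps).\]
\end{example}

\end{document}
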